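\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}

\newcommand{\M}{\overline{\mathrm M}}
\newcommand{\V}{\mathbb V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cut}{\operatorname{cut}}

\title[Finite criteria for positivity of coinvariant divisors]{Finite criteria for nefness and semi-ampleness of coinvariant divisors}
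\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give positivity criteria for determinants of coinvariant bundles that apply to every strongly rational vertex operator algebra (VOA) and involve only fusion rules and conformal weights. For a fusion-closed set of modules, nefness of all determinants on all $\M_{0,n}$ is equivalent to nefness of an explicit finite list of them. If the set has at most nine elements, four-point degrees decide nefness, and their strict positivity gives semi-ampleness for all $n$. For a set of any size, semi-ampleness holds when the nonvacuum conformal weights are positive and within a factor $4/3$ of each other, and this constant is sharp. A lattice VOA shows that four-point degrees do not decide nefness in general.
\end{abstract}

\maketitle

\section{Introduction}

A line bundle on a projective variety is \emph{semi-ample} if some positive power of it is globally generated. It then defines a contraction of the variety, and it is nef. On the moduli spaces $\M_{g,n}$, a large supply of candidates comes from representation theory. A strongly rational vertex operator algebra $V$ and simple $V$-modules $M^1,\dots,M^n$ determine a vector bundle of coinvariants $\V_{g,n}(V;M^\bullet)$ \cite{DGT24}, whose first Chern class is called a \emph{coinvariant divisor}.

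In genus zero these bundles are globally generated if $V$ is affine of positive integral level \cite{Fak12} or, more generally, strongly generated in degree one \cite{DG23}. For other VOAs they can have negative degree, and positivity has been studied one family at a time: see \cite{Cho25} for Virasoro VOAs and \cite{Cha25} for parafermions. Chakravarty and Liu \cite{CL26} recently gave two sufficient conditions that apply to a set $\cS$ of simple modules closed under fusion. One transfers global generation of determinants from a second VOA with the same fusion rules and proportional conformal weights. The other gives global generation of the bundles themselves, but uses the degree one part $V_1$ in an essential way.

The obvious necessary condition for any such result is the following one from \cite{Cha25,CL26}. The set $\cS$ is \emph{$F$-positive} if every coinvariant bundle on $\M_{0,4}$ with modules in $\cS$ has nonnegative degree. The $F$-conjecture would have implied that all coinvariant divisors of an $F$-positive set are nef, but that conjecture has now been disproved by Alexeev \cite{Ale26}. In this paper we show that the implication survives for small $\cS$, fails for some large $\cS$, and can always be repaired by finitely many further conditions. We then pass from nefness to semi-ampleness.

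\subsection{Main theorems}
Throughout, $V$ is a strongly rational VOA, $\mathscr W$ is its finite set of simple modules, and $\cS\subseteq\mathscr W$ is fusion-closed. The vacuum module $V$ is counted in $|\cS|$.

\begin{thmA}
The following are equivalent.
\begin{enumerate}
\item The line bundle $\det\V_{0,n}(V;M^\bullet)$ is nef for all $n\ge3$ and all $M^1,\dots,M^n\in\cS$.
\item The set $\cS$ is $F$-positive, and $\det\V_{0,n}(V;M^\bullet)$ is nef whenever $9\le n\le|\cS|-1$ and $M^1,\dots,M^n\in\cS\setminus\{V\}$ are pairwise distinct.
\end{enumerate}
In particular, if $|\cS|\le9$, then \textup{(1)} is equivalent to $F$-positivity. When these conditions hold and $|\cS|\le 9$, every divisor in \textup{(1)} is also an effective $\Q$-linear combination of boundary divisors.
\end{thmA}

The same finite list controls every genus. Let $c$ be the central charge of $V$, write $\cw$ for conformal weights and $N_{AB}^W$ for fusion rules, and put
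\[
t(V)=\max_W\left(\frac{12\sum_{P\in\mathscr W}N_{WP}^P\cw(P)}{\sum_{P\in\mathscr W}N_{WP}^P}-\frac c2-\cw(W)\right),
\]
where $W$ runs over the simple modules for which the denominator is nonzero.

\begin{corA}
Let $t\in\Q$. The classes $c_1\V_{g,n}(V;M^\bullet)+t\,\rank\V_{g,n}(V;M^\bullet)\,\lambda$ are nef for all $g$, $n$ and $M^\bullet$ if and only if $t\ge t(V)$ and $\mathscr W$ satisfies condition \textup{(2)} of Theorem A.
\end{corA}

Call $\cS$ \emph{strictly $F$-positive} if every nonzero coinvariant bundle on $\M_{0,4}$ with modules in $\cS\setminus\{V\}$ has positive degree. Let $h_{\min}$ and $h_{\max}$ be the smallest and largest conformal weights in $\cS\setminus\{V\}$.

\begin{thmB}
Suppose that one of the following holds:
\begin{enumerate}
\item $|\cS|\le9$ and $\cS$ is strictly $F$-positive;
\item $h_{\min}>0$ and $3h_{\max}\le4h_{\min}$.
\end{enumerate}
Then $\det\V_{0,n}(V;M^\bullet)$ is semi-ample for all $n\ge3$ and all $M^1,\dots,M^n\in\cS$. In case \textup{(1)}, and in case \textup{(2)} if $3h_{\max}<4h_{\min}$, the resulting contraction of $\M_{0,n}$ depends only on the fusion rules and the labels $M^\bullet$, and not on the conformal weights. The ratio $4/3$ in \textup{(2)} cannot be increased.
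\end{thmB}

Theorem~\ref{thm:semiample} extends case (1) to a finite criterion for sets of any size. None of these results refers to generators of $V$ or to a second VOA. Our last theorem shows that some condition beyond four points is needed when $\cS$ is large.

\begin{thmC}
There are a lattice VOA $V_L$ and a strictly $F$-positive fusion-closed set of $V_L$-modules such that all its nonzero coinvariant bundles on $\M_{0,n}$ with $n\le8$ are semi-ample line bundles, while some coinvariant line bundle with more marked points is not nef.
\end{thmC}

These results have three limits. First, they concern determinants. For simple currents the determinant is the bundle itself, but in higher rank we do not prove global generation of the bundle. Second, we do not prove semi-ampleness for every $F$-positive set with $|\cS|\le9$, since Theorem B(1) requires strictness. Third, we do not know whether the bound $|\cS|-1$ in Theorem A can be replaced by an absolute constant.

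\subsection{Sketch of the proof of Theorem A}
The main tool is an exact identity, Proposition~\ref{prop:merge}. Choose two marked points and fuse their modules. Each simple summand of the fusion product can be placed at either point, which gives two coinvariant divisors pulled back from $\M_{0,n-1}$. For a suitable weighted average of these pullbacks, the difference from the original divisor is supported on the boundary divisors separating the two points, and its coefficients are computed from four-point data. If the two modules are equal, these coefficients are sums of halves of four-point degrees. Induction therefore removes all repeated modules.

For equal simple currents, this step is the ascent of effectivity of Fedorchuk and Mellit \cite[Section 5]{FM25}, which suggested our identity. What we add is to carry it out separately in each fusion channel, and for unequal modules. The number nine comes from their computer-assisted proof of the $F$-conjecture for $\M_{0,8}$. Corollary A follows by the argument that Fakhruddin used for affine VOAs \cite[Section 6.2]{Fak12}.

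\subsection{Sketch of the proof of Theorem B}
In case (2), the boundary coefficients are nonnegative for every pair of modules. We can then merge points along any trivalent tree, and obtain an effective boundary divisor that avoids the corresponding point of $\M_{0,n}$. Certificates of this kind were introduced in \cite{GM12,Fed14}. When no vacuum channel occurs, nefness in case (2) also follows from the theorem of Keel and McKernan on log canonical divisors \cite{KM13,FG03}.

For case (1), we treat the conformal weights as variables. The divisors depend linearly on them, and case (2) provides an open set of weights with semi-ample divisors. It follows that the divisors of \emph{all} weights descend along a single contraction. Theorem A, applied to slightly smaller weights, shows that the descended divisor is ample.

\subsection{Examples}
Theorem B applies to the Baby Monster VOA and to solvable permutation orbifolds of tensor powers of the moonshine module, all of which have $V_1=0$. Fedorchuk \cite{Fed13} asked whether all affine coinvariant divisors are effective sums of boundary divisors; see also \cite{Muk14}. Theorem A gives a positive answer for every affine VOA with at most nine simple modules. Theorem C combines Alexeev's counterexample with a variant of the lifting construction of \cite[Sections 3 and 4]{FM25}, and realizes the lifted function as the conformal weight of lattice modules.

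\subsection{A reader's guide}
Section~\ref{sec:prelim} recalls the results that we use and introduces weight functions. Section~\ref{sec:merge} proves the merging identity. Theorem A and its corollary are proved in Section~\ref{sec:nef}, and the positivity statements of Theorem B in Section~\ref{sec:semiample}. Section~\ref{sec:examples} contains the examples, the sharpness of $4/3$, and the proof of Theorem C.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertex operator algebras}
We work over $\C$. Strongly rational means simple, self-contragredient, of CFT type, rational and $C_2$-cofinite. The conformal weights are then rational \cite{DLM00}, and $\cw(W')=\cw(W)$, where $W'$ is the contragredient of $W$.

A set $\cS\subseteq\mathscr W$ is \emph{fusion-closed} if it contains $V$, is closed under contragredients, and contains every simple summand of the fusion product of any two of its elements. For a nonempty set, the first two conditions follow from the third \cite{CL26}. The span $R=\Q\cS$ is a commutative ring with unit $V$ and product $AB=\sum_WN_{AB}^WW$. Let $\tau\colon R\to\Q$ be the coefficient of $V$. For simple $A$ and $B$, the number $\tau(AB)$ is $1$ if $B=A'$ and $0$ otherwise.

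A \emph{tuple} is a family $M^\bullet=(M^i)_{i\in X}$ of elements of $\cS$, where $X$ is a finite set with $|X|\ge3$. For $I\subseteq X$ put $m_I=\prod_{i\in I}M^i\in R$. This is a nonnegative integral combination of elements of $\cS$.

\subsection{Divisors and set functions}
Divisor classes are taken in $\operatorname{Pic}(\M_{0,X})\otimes\Q$. A \emph{split} is an unordered pair $\{I,I^c\}$ of complementary subsets of $X$, each with at least two elements. Its boundary divisor is denoted by $\delta_I$. A class is an \emph{effective boundary} if it is a nonnegative rational combination of the $\delta_I$. The class $\kappa=\sum_i\psi_i-\sum_{\{I,I^c\}}\delta_I$ is ample \cite{KM13}.

Call $f\colon2^X\to\Q$ \emph{symmetric} if $f(I)=f(I^c)$ for all $I$ and $f(\emptyset)=0$. For such $f$ put
\[
D(f)=\sum_{i\in X}f(\{i\})\,\psi_i-\sum_{\text{splits }\{I,I^c\}}f(I)\,\delta_I .
\]
For $i\ne j$, let $\cut_{ij}(I)$ be $1$ if $I$ contains exactly one of $i,j$, and $0$ otherwise. Let $\pi_j$ be the map forgetting $j$. The following formulas are standard; see \cite{Kee92,AC98} and, in this notation, \cite{Fed14,FM25}.

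\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] $D(\cut_{ij})=0$.
\item[(b)] If $|X|\ge4$ and $f$ is symmetric on $X\setminus\{j\}$, then $\pi_j^*D(f)=D\bigl(I\mapsto f(I\setminus\{j\})\bigr)$.
\item[(c)] The restriction of $D(f)$ to $\delta_I\cong\M_{0,I\cup\{*\}}\times\M_{0,I^c\cup\{*\}}$ is $\mathrm{pr}_1^*D(f_I)+\mathrm{pr}_2^*D(f_{I^c})$. Here $f_I$ is the symmetric function on $I\cup\{*\}$ that agrees with $f$ on subsets of $I$.
\item[(d)] The degree of $D(f)$ on an $F$-curve of type $X=I_1\sqcup I_2\sqcup I_3\sqcup I_4$ is
\[
\sum_{k=1}^4f(I_k)-\sum_{k=2}^4f(I_1\cup I_k).
\]
\end{enumerate}
\end{lemma}

Recall that the $F$-curves are the one-dimensional boundary strata, and that a class is \emph{$F$-nef} if it is nonnegative on all of them. We use three results about such classes.

\begin{theorem}[\cite{KM13,FG03,Lar12} for $n\le7$; {\cite[Theorem 1.3]{FM25}} for $n=8$]\label{thm:eight}
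For $n\le8$, every $F$-nef class on $\M_{0,n}$ is nef and is an effective boundary.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.3]{GKM02}}]\label{thm:bridge}
A class on $\M_{g,n}$ is nef if and only if it is $F$-nef and, when $g+n\ge3$, its pullback to $\M_{0,g+n}$ is nef. The pullback is along the map that attaches a fixed one-pointed nodal curve of genus one at each of $g$ marked points.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.2]{Ale26}}]\label{thm:alexeev}
For all sufficiently large $n$, there is an $F$-nef class on $\M_{0,n}$ that is not nef.
\end{theorem}

Theorem~\ref{thm:alexeev} is needed only for Theorem C.

\subsection{Coinvariant bundles}
\begin{theorem}[\cite{DGT24,DGT22}]\label{thm:DGT}
\begin{enumerate}
\item[(a)] The sheaves $\V_{g,n}(V;M^\bullet)$ are vector bundles. The pullback of such a bundle along a gluing map is a direct sum of exterior products of coinvariant bundles, indexed by the ways of placing a pair $W,W'$ of simple modules at the two branches of each node.
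\item[(b)] In genus zero the rank is $r=\tau(m_X)$, and
\[
c_1\V_{0,X}(V;M^\bullet)=r\sum_{i\in X}\cw(M^i)\psi_i-\sum_{\{I,I^c\}}\Bigl(\sum_{W\in\mathscr W}\cw(W)\,\tau(m_IW')\,\tau(Wm_{I^c})\Bigr)\delta_I .
\]
\item[(c)] The bundle $\V_{1,1}(V;W)$ has rank $r=\sum_PN_{WP}^P$ and first Chern class
\[
r\Bigl(\frac c2\lambda+\cw(W)\psi_1\Bigr)-\sum_PN_{WP}^P\cw(P)\,\delta_{\mathrm{irr}}.
\]
\end{enumerate}
\end{theorem}

In (b), $\tau$ is taken on $\Q\mathscr W$. For a tuple in $\cS$, only the terms with $W\in\cS$ contribute.

\subsection{Weight functions}
We will need to vary the conformal weights while keeping the fusion rules fixed.

\begin{definition}
A \emph{weight function} is a map $h\colon\cS\to\Q$ with $h(V)=0$ and $h(W')=h(W)$. Let $H\colon R\to R$ be the linear map with $H(W)=h(W)W$ for $W\in\cS$. For a tuple $M^\bullet$ put
\[
f_{h,M^\bullet}(I)=\tau\bigl(H(m_I)\,m_{I^c}\bigr),\qquad D_h(M^\bullet)=D(f_{h,M^\bullet}).
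\]
\end{definition}

Since $h(W')=h(W)$, we have
\begin{equation}\label{eq:adjoint}
\tau\bigl(H(x)y\bigr)=\tau\bigl(xH(y)\bigr)\qquad(x,y\in R).
\end{equation}
Hence $f_{h,M^\bullet}$ is symmetric. The class $D_h(M^\bullet)$ is linear in $h$, and Theorem~\ref{thm:DGT}(b) reads
\begin{equation}\label{eq:c1}
c_1\V_{0,X}(V;M^\bullet)=D_{\cw}(M^\bullet).
\end{equation}
On $\M_{0,4}$ the degree of $D_h(A,B,P,Q)$ is
\begin{equation}\label{eq:deg}
\begin{aligned}
\deg_h(A,B,P,Q)={}&\bigl(h(A)+h(B)+h(P)+h(Q)\bigr)\tau(ABPQ)\\
&-\tau\bigl(H(AB)PQ\bigr)-\tau\bigl(H(AP)BQ\bigr)-\tau\bigl(H(AQ)BP\bigr).
\end{aligned}
\end{equation}
It vanishes for every $h$ if $\tau(ABPQ)=0$ or, by \eqref{eq:adjoint}, if one of the four modules is $V$. We call $h$ \emph{$F$-positive} if all the remaining degrees are nonnegative, and \emph{strictly $F$-positive} if they are positive. For $h=\cw$ these are the notions of the introduction.

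\begin{lemma}\label{lem:factor}
Let $h$ be a weight function and $M^\bullet$ a tuple.
\begin{enumerate}
\item[(a)] The restriction of $D_h(M^\bullet)$ to a boundary divisor is a nonnegative combination of pullbacks of classes $D_h(N^\bullet)$, where the tuples $N^\bullet$ are shorter than $M^\bullet$.
\item[(b)] If $h$ is $F$-positive, then $D_h(M^\bullet)$ is $F$-nef.
\end{enumerate}
\end{lemma}
\begin{proof}
For a split $\{I,I^c\}$ write $m_{I^c}=\sum_{W\in\cS}n_WW$ with $n_W\ge0$. For $J\subseteq I$ we have
\[
f_{h,M^\bullet}(J)=\sum_Wn_W\,\tau\bigl(H(m_J)\,m_{I\setminus J}W\bigr).
\]
Thus the class $D(f_I)$ of Lemma~\ref{lem:standard}(c) is $\sum_Wn_WD_h((M^i)_{i\in I},W)$. The same holds for $I^c$, which proves (a). By Lemma~\ref{lem:standard}(d), the degree on an $F$-curve is the multilinear extension of $\deg_h$ evaluated at $(m_{I_1},\dots,m_{I_4})$. This proves (b).
\end{proof}

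\section{Merging two marked points}\label{sec:merge}

Fix a weight function $h$.

\subsection{The merging identity}
\begin{definition}\label{def:merge}
Let $A,B\in\cS$. A \emph{sharing rule} for $(A,B)$ assigns to each $W$ with $N_{AB}^W>0$ a rational number $t_W\in[0,1]$ such that
\[
(2t_W-1)\,h(W)=h(A)-h(B).
\]
Put $c_W=\frac12\bigl(h(A)+h(B)-h(W)\bigr)$. The \emph{excess} of the rule is the bilinear form on $R$ given for $P,Q\in\cS$ by
\begin{equation}\label{eq:excess}
e(P,Q)=\sum_WN_{AB}^W\,\tau(WPQ)\bigl(t_Wh(Q)+(1-t_W)h(P)+c_W\bigr)-\tau\bigl(H(AP)BQ\bigr).
\end{equation}
The pair $(A,B)$ is \emph{mergeable} if it has a sharing rule with $e(P,Q)\ge0$ for all $P,Q\in\cS$.
\end{definition}

When $h(W)\ne0$, the formula for $t_W$ is that of the Land\'e factor in the addition of angular momenta. The constants are chosen so that
\begin{equation}\label{eq:ends}
t_Wh(W)+c_W=h(A),\qquad(1-t_W)h(W)+c_W=h(B).
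\end{equation}
Since $\tau(WQ)\ne0$ forces $h(Q)=h(W)$, equations \eqref{eq:ends} and \eqref{eq:adjoint} give
\begin{equation}\label{eq:vacuum}
\begin{aligned}
e(V,Q)&=h(A)\tau(ABQ)-\tau\bigl(H(A)BQ\bigr)=0,\\
e(P,V)&=h(B)\tau(ABP)-\tau\bigl(AP\,H(B)\bigr)=0.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:merge}
Let $M^\bullet$ be a tuple with $|X|\ge4$. Let $i\ne j$, put $A=M^i$ and $B=M^j$, and fix a sharing rule for $(A,B)$. Let $M_{i,W}^\bullet$ be the tuple on $X\setminus\{j\}$ obtained by deleting $B$ and replacing $A$ by $W$. Let $M_{j,W}^\bullet$ be the tuple on $X\setminus\{i\}$ obtained by deleting $A$ and replacing $B$ by $W$. Then
\begin{equation}\label{eq:merge}
\begin{aligned}
D_h(M^\bullet)={}&\sum_WN_{AB}^W\Bigl(t_W\,\pi_j^*D_h(M_{i,W}^\bullet)+(1-t_W)\,\pi_i^*D_h(M_{j,W}^\bullet)\Bigr)\\
&+\sum_{Y,Z}e(m_Y,m_Z)\,\delta_{Y\cup\{i\}},
\end{aligned}
\end{equation}
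where the last sum is over ordered partitions $X\setminus\{i,j\}=Y\sqcup Z$ into nonempty sets.
\end{proposition}
\begin{proof}
Write $f$, $f_{i,W}$ and $f_{j,W}$ for the symmetric functions of the three tuples, and put $r_W=\tau(Wm_{X\setminus\{i,j\}})$. Define a symmetric function on $X$ by
\[
g(I)=\sum_WN_{AB}^W\Bigl(t_Wf_{i,W}(I\setminus\{j\})+(1-t_W)f_{j,W}(I\setminus\{i\})+c_Wr_W\cut_{ij}(I)\Bigr).
\]
By Lemma~\ref{lem:standard}(a) and (b), $D(g)$ is the first sum in \eqref{eq:merge}. We compute $g-f$. Up to complementation, every subset of $X$ is $Y$ or $Y\cup\{i\}$ for a partition $X\setminus\{i,j\}=Y\sqcup Z$, where now the parts may be empty.

For $I=Y$, the cut term vanishes and $f_{i,W}(Y)=f_{j,W}(Y)=\tau(H(m_Y)Wm_Z)$. Hence
\[
g(Y)=\tau\bigl(H(m_Y)AB\,m_Z\bigr)=f(Y).
\]
For $I=Y\cup\{i\}$, symmetry gives $f_{i,W}(I)=f_{i,W}(Z)$. Hence
\begin{align*}
g(I)&=\sum_WN_{AB}^W\Bigl(t_W\tau\bigl(Wm_YH(m_Z)\bigr)+(1-t_W)\tau\bigl(WH(m_Y)m_Z\bigr)+c_W\tau(Wm_Ym_Z)\Bigr),\\
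f(I)&=\tau\bigl(H(Am_Y)Bm_Z\bigr).
\end{align*}
By bilinearity, $g(I)-f(I)=e(m_Y,m_Z)$. By \eqref{eq:vacuum}, this is zero if $Y$ or $Z$ is empty. Thus $f$ and $g$ agree on all singletons, and $D(f)-D(g)=\sum_{\{I,I^c\}}(g(I)-f(I))\delta_I$ is the last sum in \eqref{eq:merge}.
\end{proof}

\subsection{Mergeable pairs}
Call $h$ \emph{narrow} if there are numbers $0<p\le q$ with $3q\le4p$ such that $p\le h(W)\le q$ for all $W\in\cS\setminus\{V\}$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item[(a)] The pairs $(A,V)$ and $(V,A)$ are mergeable for every $A\in\cS$.
\item[(b)] If $h$ is $F$-positive, then $(A,A)$ is mergeable for every $A\in\cS$.
\item[(c)] If $h$ is narrow, then every pair is mergeable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The only summand is $W=A$, and $c_A=0$. Take $t_A=1$ for $(A,V)$ and $t_A=0$ for $(V,A)$. In both cases $e=0$ by \eqref{eq:adjoint}.

(b) Take $t_W=\frac12$ for all $W$. Then $2c_W=2h(A)-h(W)$, so
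\[
2e(P,Q)=\bigl(2h(A)+h(P)+h(Q)\bigr)\tau(AAPQ)-\tau\bigl(H(AA)PQ\bigr)-2\tau\bigl(H(AP)AQ\bigr).
\]
By \eqref{eq:adjoint} and \eqref{eq:deg}, this equals $\deg_h(A,A,P,Q)\ge0$.

(c) By (a), we may assume $A,B\ne V$. If $W=V$ occurs in $AB$, then $B=A'$ and $h(A)=h(B)$, and we take $t_V=\frac12$. If $W\ne V$, then $|h(A)-h(B)|\le q-p\le p\le h(W)$, so the equation for $t_W$ has its solution in $[0,1]$. In both cases $c_W\ge p-\frac q2$.

By \eqref{eq:vacuum}, it remains to consider $P,Q\ne V$. Fusion rules are nonnegative, so $\tau(H(AP)BQ)\le q\,\tau(ABPQ)$. Therefore
\[
e(P,Q)\ge\Bigl(p+p-\frac q2-q\Bigr)\tau(ABPQ)=\frac{4p-3q}{2}\,\tau(ABPQ)\ge0.\qedhere
\]
\end{proof}

\section{A finite criterion for nefness}\label{sec:nef}

\subsection{Genus zero}
We prove Theorem A for all weight functions, as needed in Section~\ref{sec:semiample}.

\begin{proposition}\label{prop:reduction}
Let $h$ be a weight function. Suppose that $D_h(M^\bullet)$ is nef for every tuple in which no pair $(M^i,M^j)$ with $i\ne j$ is mergeable. Then $D_h(M^\bullet)$ is nef for every tuple. The same statement holds with ``an effective boundary'' in place of ``nef''.
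\end{proposition}
\begin{proof}
We use induction on $|X|$. For $|X|=3$ the moduli space is a point. For $|X|\ge4$, we may assume that some pair $(M^i,M^j)$ is mergeable. Then all coefficients in \eqref{eq:merge} are nonnegative. Forgetful pullbacks preserve effective boundaries, so the second statement follows.

For the first statement, \eqref{eq:merge} and the induction hypothesis write $D_h(M^\bullet)$ as a nef class plus an effective boundary. It is therefore nonnegative on every irreducible curve that meets the interior. Every other irreducible curve lies in a boundary divisor. There $D_h(M^\bullet)$ is nef, by Lemma~\ref{lem:factor}(a) and the induction hypothesis.
\end{proof}

\begin{definition}
A weight function $h$ \emph{passes the finite test} if it is $F$-positive and $D_h(M^\bullet)$ is nef for every tuple of at least nine pairwise distinct elements of $\cS\setminus\{V\}$.
\end{definition}

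\begin{theorem}\label{thm:nef}
All the classes $D_h(M^\bullet)$ are nef if and only if $h$ passes the finite test. If $|\cS|\le9$ and $h$ is $F$-positive, then they are all nef and are all effective boundaries.
\end{theorem}
\begin{proof}
The test is clearly necessary. Suppose that $h$ passes it. By Lemma~\ref{lem:pairs}(a) and (b), a tuple without a mergeable pair consists of pairwise distinct elements of $\cS\setminus\{V\}$. If it has at least nine entries, its class is nef by assumption. If it has at most eight, its class is nef and an effective boundary, by Lemma~\ref{lem:factor}(b) and Theorem~\ref{thm:eight}. Only the second case occurs when $|\cS|\le9$. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

By \eqref{eq:c1}, Theorem A is the case $h=\cw$.

\subsection{Higher genus}
\begin{proof}[Proof of Corollary A]
For a coinvariant bundle $\V$, put $E_t(\V)=c_1\V+t\rank(\V)\lambda$. On $\M_{1,1}$ we have $\psi_1=\lambda$ and $\delta_{\mathrm{irr}}=12\lambda$. By Theorem~\ref{thm:DGT}(c), all the classes $E_t(\V_{1,1}(V;W))$ are nef exactly when $t\ge t(V)$. In genus zero $\lambda=0$. Hence both conditions are necessary.

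Conversely, assume both conditions. By Theorem A, all the classes $E_t$ in genus zero are nef. Consider a gluing map from $\M_{0,k}$ or $\M_{1,1}$ in which all other components are fixed. The class $\lambda$ pulls back to $\lambda$. By Theorem~\ref{thm:DGT}(a), $\V$ pulls back to a direct sum of coinvariant bundles. So $E_t(\V)$ pulls back to a sum of classes $E_t$, which is nef. Every $F$-curve is the image of such a map, and the map in Theorem~\ref{thm:bridge} is also of this form. That theorem shows that $E_t(\V)$ is nef.
\end{proof}

\section{Semi-ampleness}\label{sec:semiample}

\subsection{Narrow weights}
\begin{proposition}\label{prop:narrow}
If every pair is mergeable for $h$, then every $D_h(M^\bullet)$ is semi-ample. In particular, this holds if $h$ is narrow.
\end{proposition}
\begin{proof}
We claim that, for every zero-dimensional stratum $z\in\M_{0,X}$, the class $D_h(M^\bullet)$ is a nonnegative combination of boundary divisors that do not contain $z$. This is clear for $|X|=3$.

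Let $|X|\ge4$. The dual tree of $z$ is trivalent, so some vertex carries two marked points $i,j$. Apply \eqref{eq:merge} to this pair, using a sharing rule with nonnegative excess. The points $\pi_i(z)$ and $\pi_j(z)$ are zero-dimensional strata. By induction, the first sum in \eqref{eq:merge} is a nonnegative combination of boundary divisors avoiding $z$. Each $\delta_{Y\cup\{i\}}$ in the second sum is disjoint from $\delta_{\{i,j\}}$, because the two splits cross. Since $z\in\delta_{\{i,j\}}$, the claim follows.

Every point $x\in\M_{0,X}$ lies in an open stratum whose closure contains a zero-dimensional stratum $z$. Any boundary divisor containing $x$ contains $z$. Thus the finitely many effective $\Q$-divisors given by the claim have no common point. After clearing denominators, they generate a positive multiple of $D_h(M^\bullet)$. The last assertion follows from Lemma~\ref{lem:pairs}(c).
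\end{proof}

\subsection{The contraction attached to the fusion rules}
Let $u$ be the weight function equal to $1$ on $\cS\setminus\{V\}$. It is narrow, so $D_u(M^\bullet)$ is semi-ample. Let
\[
\phi=\phi_{M^\bullet}\colon\M_{0,X}\longrightarrow\mathcal Y
\]
be the associated contraction. Thus $\mathcal Y$ is normal and projective, $\phi_*\mathcal O=\mathcal O_{\mathcal Y}$, and $D_u(M^\bullet)=\phi^*L_u$ for an ample class $L_u$. By construction, $\phi$ depends only on the fusion rules and on $M^\bullet$.

\begin{proposition}\label{prop:descent}
Fix a tuple $M^\bullet$.
\begin{enumerate}
\item[(a)] For every weight function $h$, there is a unique $L_h\in\operatorname{Pic}(\mathcal Y)\otimes\Q$ with $D_h(M^\bullet)=\phi^*L_h$.
\item[(b)] If $D_{h-\varepsilon u}(M^\bullet)$ is nef for some rational $\varepsilon>0$, then $L_h$ is ample. Hence $D_h(M^\bullet)$ is semi-ample and its contraction is $\phi$.
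\item[(c)] If $\tau(m_X)>0$ and no $M^i$ is $V$, then $\phi$ is birational and embeds the interior $\mathrm M_{0,X}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) We omit $M^\bullet$ from the notation. For small rational $\eta>0$, both $u+\eta h$ and $u-\eta h$ are narrow. The classes $D_{u\pm\eta h}$ are therefore semi-ample, and their sum is $2D_u$. So both vanish on every curve contracted by $\phi$. The morphism defined by a multiple of $D_{u+\eta h}$ is then constant on the connected fibers of $\phi$. By the rigidity lemma \cite[Lemma 1.15]{Deb01}, it factors through $\phi$. Hence $D_{u+\eta h}$ is a pullback from $\mathcal Y$, and so is $D_h=\eta^{-1}(D_{u+\eta h}-D_u)$. Uniqueness follows from $\phi_*\mathcal O=\mathcal O_{\mathcal Y}$.

(b) Since $\phi$ is surjective, $L_{h-\varepsilon u}$ is nef. Thus $L_h=L_{h-\varepsilon u}+\varepsilon L_u$ is ample.

(c) Put $r=\tau(m_X)$. We have $f_{u,M^\bullet}(I)=r-\tau(m_I)\tau(m_{I^c})$, which equals $r$ on singletons. Hence
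\[
D_u(M^\bullet)=r\kappa+\sum_{\{I,I^c\}}\tau(m_I)\tau(m_{I^c})\,\delta_I .
\]
This is an ample class plus an effective boundary, so sufficiently divisible multiples of it embed the interior.
\end{proof}

\begin{theorem}\label{thm:semiample}
Suppose that $h-\varepsilon u$ passes the finite test for some rational $\varepsilon>0$. Then, for every tuple $M^\bullet$, the class $D_h(M^\bullet)$ is semi-ample with contraction $\phi_{M^\bullet}$.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:nef} with Proposition~\ref{prop:descent}(b).
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $h=\cw$. In case (1), there are finitely many degrees \eqref{eq:deg}, and each is either positive for $h$ or zero for all weight functions. Hence $h-\varepsilon u$ is $F$-positive for small $\varepsilon>0$. Since $|\cS|\le9$, it passes the finite test, and Theorem~\ref{thm:semiample} applies.

In case (2), semi-ampleness is Proposition~\ref{prop:narrow}. If $3h_{\max}<4h_{\min}$, then $h-\varepsilon u$ is still narrow for small $\varepsilon>0$, and Proposition~\ref{prop:descent}(b) identifies the contraction with $\phi_{M^\bullet}$. Sharpness is shown in Example~\ref{ex:sharp}.
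\end{proof}

\section{Examples and a non-example}\label{sec:examples}

\subsection{VOAs without fields of degree one}
\begin{example}[Ising fusion rules]
Suppose that $\cS=\{V,J,\Sigma\}$ with $J^2=V$, $J\Sigma=\Sigma$ and $\Sigma^2=V+J$. Put $a=\cw(J)$ and $b=\cw(\Sigma)$. By \eqref{eq:deg}, the nonzero four-point bundles without a vacuum entry have degrees
\[
\deg(J,J,J,J)=4a,\qquad\deg(J,J,\Sigma,\Sigma)=2a,\qquad\deg(\Sigma,\Sigma,\Sigma,\Sigma)=8b-3a.
\]
So all determinants are nef if and only if $a\ge0$ and $8b\ge3a$. They are semi-ample if both inequalities are strict.

The Baby Monster VOA has $c=47/2$, $V_1=0$, and exactly three simple modules. They have these fusion rules, with $a=3/2$ and $b=31/16$ \cite{Hoh95,Yam05}. The three degrees are $6$, $3$ and $11$, so all its determinants in genus zero are semi-ample. In the definition of $t(V)$, the modules $V$ and $J$ contribute $2$ and $10$. Thus $c_1\V+10\rank(\V)\lambda$ is nef on every $\M_{g,n}$, and $10$ is the smallest constant that works for all its bundles.
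\end{example}

\begin{example}[Arbitrarily large fusion rings]
Let $G$ be a nontrivial finite solvable group, acting on $U=(V^\natural)^{\otimes|G|}$ by permuting the factors regularly. The VOA $V=U^G$ is strongly rational \cite{CM16}. The simple $V$-submodules of $U$ are indexed by the irreducible representations of $G$ \cite{DLM96}, and they form a fusion-closed set $\cS$ with the fusion rules of $G$ \cite{McR20}. Since $U_1=0$ and $U_2$ contains the regular representation, every element of $\cS\setminus\{V\}$ has conformal weight $2$. By Theorem B(2), all determinants are semi-ample.
\end{example}

\subsection{Affine VOAs}
\begin{example}
For an affine VOA of positive integral level, $\mathscr W$ is $F$-positive by \cite{Fak12}. If $|\mathscr W|\le9$, Theorem A shows that all its coinvariant divisors in genus zero are effective boundaries. Among the exceptional types, this covers $G_2$ up to level $4$, $F_4$ and $E_8$ up to level $3$, and $E_6$ and $E_7$ up to level $2$. For any other Lie algebra and level, Proposition~\ref{prop:reduction} reduces the question to the finitely many tuples of distinct weights.
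\end{example}

\subsection{Lattice VOAs with prescribed weights}
Let $\Gamma$ be a finite elementary abelian $2$-group. If $\cS$ is indexed by $\Gamma$ and fusion is addition, then the nonzero genus zero bundles are line bundles, and they correspond to the tuples with sum zero. For such a quadruple,
\begin{equation}\label{eq:pointed}
\deg_h(x_1,x_2,x_3,x_4)=\sum_{k=1}^4h(x_k)-\sum_{k=2}^4h(x_1+x_k).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $h\colon\Gamma\to\Z$ satisfy $h(0)=0$, $h(x)>0$ for $x\ne0$, and $h(x+y)\le h(x)+h(y)$. Then there are a positive definite even lattice $L$ and pairwise non-isomorphic simple $V_L$-modules $W^x$, for $x\in\Gamma$, with $W^x\boxtimes W^y\cong W^{x+y}$ and $\cw(W^x)=h(x)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the even lattice with orthogonal basis $(\epsilon_y)_{y\in\Gamma\setminus\{0\}}$ and $(\epsilon_y|\epsilon_y)=2h(y)$. Let $L$ be the kernel of the surjection $\Lambda\to\Gamma$ with $\epsilon_y\mapsto y$. Then $\Lambda$ is contained in the dual lattice of $L$. The cosets in $\Lambda/L=\Gamma$ therefore give pairwise non-isomorphic simple modules $W^x$ whose fusion is addition \cite{Don93,DL93}.

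The conformal weight of $W^x$ is the minimum of $\sum_yk_y^2h(y)$ over integers $k_y$ with $\sum_yk_yy=x$. By subadditivity,
\[
\sum_yk_y^2h(y)\ge\sum_{k_y\text{ odd}}h(y)\ge h(x).
\]
For $x\ne0$, the vector $\epsilon_x$ attains this bound.
\end{proof}

\begin{example}[The ratio $4/3$ is sharp]\label{ex:sharp}
Let $\Gamma$ be the group of subsets of $\{1,2,3\}$ under symmetric difference, and let $0<p\le q\le2p$ be integers. Put $h=p$ on sets of odd size and $h=q$ on sets of size two. Lemma~\ref{lem:lattice} applies, and $h_{\max}/h_{\min}=q/p$. By \eqref{eq:pointed}, the line bundle with labels $\{1\},\{2\},\{3\},\{1,2,3\}$ has degree $4p-3q$. This is negative as soon as $q/p>4/3$.
\end{example}

\subsection{Four points do not suffice in general}
\begin{proof}[Proof of Theorem C]
Take a rational class as in Theorem~\ref{thm:alexeev} and add a small positive multiple of $\kappa$. Since the nef cone is closed, we obtain a class $D$ on $\M_{0,n}$ that is positive on every $F$-curve and is not nef. After scaling, $D=D(f)$ for an integer-valued symmetric function $f$.

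Let $\Gamma$ be the group of subsets of $E=\{1,\dots,n-1\}$ under symmetric difference, and regard $f$ as a function on $\Gamma$. For $(i,j)\in E^2$, let $s_{ij}(x)$ be $1$ if $x$ meets $\{i,j\}$ and $0$ otherwise. Put
\[
s(x)=\sum_{(i,j)\in E^2}s_{ij}(x)=|x|(n-|x|)+(n-2)|x|.
\]
On subsets of $E$, the two terms on the right are $\sum_{i<j\le n}\cut_{ij}$ and $(n-2)\sum_{i\in E}\cut_{in}$. Hence the symmetric extension of $s$ to $\{1,\dots,n\}$ satisfies $D(s)=0$. We show that $h=f+Cs$ has the required properties for a large integer $C$.

\smallskip
\emph{Step 1: $h$ is strictly $F$-positive.}
Let $x_1,\dots,x_4\in\Gamma$ be nonempty with sum zero. By \eqref{eq:pointed}, $\deg_{s_{ij}}(x_1,\dots,x_4)\ge4-3=1$ if all four sets meet $\{i,j\}$. Otherwise this degree is zero, because $s_{ij}$ factors through the homomorphism $x\mapsto x\cap\{i,j\}$, which kills one of the four entries. So $\deg_s(x_1,\dots,x_4)\ge0$. If this number is positive, then so is $\deg_h(x_1,\dots,x_4)$ for large $C$.

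Suppose that it is zero. Then no set $\{i,j\}$ meets all four $x_k$, including the case $i=j$. Each element of $\bigcup_kx_k$ lies in an even number of the $x_k$, hence in exactly two, and so defines an edge on the vertex set $\{1,2,3,4\}$. These edges meet pairwise and cover all four vertices. They therefore form a star with three edges. After reordering, $x_1,x_2,x_3$ are pairwise disjoint and $x_4$ is their union. By Lemma~\ref{lem:standard}(d), the number $\deg_h(x_1,\dots,x_4)=\deg_f(x_1,\dots,x_4)$ is the degree of $D$ on the $F$-curve with parts $x_1,x_2,x_3$ and $\{1,\dots,n\}\setminus x_4$. It is therefore positive. There are finitely many quadruples, so one $C$ works for all of them.

\smallskip
\emph{Step 2: $h$ comes from a lattice VOA.}
Let $x,y$ be nonempty. Each $s_{ij}$ is subadditive. For $i\in x$ and $j\in y$ we have $s_{ij}(x)+s_{ij}(y)=2>s_{ij}(x+y)$. Thus $s(x)>0$ and $s(x+y)<s(x)+s(y)$. For large $C$, the function $h$ satisfies the hypotheses of Lemma~\ref{lem:lattice}. We obtain a lattice VOA $V_L$ and a strictly $F$-positive set $\cS=\{W^x:x\in\Gamma\}$.

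\smallskip
\emph{Step 3: the bundles.}
For small $\varepsilon>0$, the weight function $h-\varepsilon u$ is $F$-positive. Its classes on at most eight points are nef, by Lemma~\ref{lem:factor}(b) and Theorem~\ref{thm:eight}. By Proposition~\ref{prop:descent}(b), the coinvariant line bundles of $\cS$ on at most eight points are semi-ample.

Finally, take $M^i=W^{\{i\}}$ for $i\in E$ and $M^n=W^E$. The labels sum to zero, and $f_{h,M^\bullet}(I)=h(I)$ for $I\subseteq E$. So $\V_{0,n}(V_L;M^\bullet)$ is a line bundle of class $D(f)+CD(s)=D$, which is not nef.
\end{proof}

\end{document}
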